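\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[citecolor=blue,colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fe}{f^{\eps}}
\newcommand{\rin}{\rho_{\mathrm{in}}}
\newcommand{\li}[1]{\overline{#1}}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\osc}{\operatorname{osc}}

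\begin{document}
\begin{center}
\textbf{DIFFUSION LIMIT FOR THE RADIATIVE TRANSFER EQUATION\\ PERTURBED BY A SPACE-TIME WHITE NOISE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive a quasilinear equation driven by multiplicative space-time white noise from a non-linear radiative transfer equation in a slab. The mean free path $\eps$ and the correlation length $\ell$ of the noise vanish together. The limit is the stochastic Rosseland equation if $\ell\gg\eps$, and it contains an additional explicit flux if $\ell\sim\eps$. For symmetric velocities with a bounded density, the Rosseland equation remains valid down to $\ell=\eps^2$, up to a logarithmic factor. Below an explicit multiple of $\eps^2$ the solution tends to zero, and this threshold is sharp for a constant opacity. The convergence is proved by a Hilbert expansion with stochastic correctors and an energy estimate of the remainder.
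\end{abstract}

\section{Introduction}

We consider the kinetic equation
\begin{equation}\label{rt}
\begin{aligned}
&\dd\fe+\frac1\eps\,v\,\partial_x\fe\,\dd t=\frac1{\eps^2}\,\sigma(\li{\fe})L(\fe)\,\dd t+\fe\,\dd W^\ell_t,\\
&\fe(0)=\rin,\qquad t\in[0,T],\ x\in\T,\ v\in V=[-1,1].
\end{aligned}
\end{equation}
Here $\li f=\int_Vf\,\dd\nu$ is the average for a probability measure $\nu$, and $L(f)=\li f-f$. The noise $\dd W^\ell$ is a space-time white noise smoothed in $x$ at the scale $\ell$, and the product is an It\^o product. We determine the behaviour of $\fe$ when $\eps$ and $\ell$ both tend to $0$.
\medskip

Without noise, \eqref{rt} governs photons with mean free path $\eps$ in a slab of opacity $\sigma$. The Rosseland approximation replaces it by the diffusion equation $\partial_tu=\partial_x(K\sigma(u)^{-1}\partial_xu)$, where $K=\li{v^2}$. It was justified by Bardos, Golse and Perthame \cite{BGP} under monotonicity assumptions on $\sigma$, and without them in \cite{BGPS}.
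\medskip

The derivation of stochastic fluid equations from randomly forced kinetic equations was undertaken by Debussche and Vovelle \cite{DV} and pursued in \cite{DDV2,CV,RR}. Our starting point is the work of Debussche, De Moor and Vovelle \cite{DDV}. In any dimension, for a monotone opacity and a fixed noise with four bounded space derivatives, they prove convergence at the rate $\eps$ to a stochastic Rosseland equation. In all these papers the noise is regular in space. This is essential in \cite{DDV}, since the Hilbert expansion involves three derivatives of the limit. Under a space-time white noise the limit does not have even one.
\medskip

Here we reach the white noise. The limiting equation is
\begin{equation}\label{lim}
\dd u-\partial_x\big(K\sigma(u)^{-1}\partial_xu\big)\dd t+\partial_xF(u)\,\dd t=u\,\dd W_t,\qquad u(0)=\rin,
\end{equation}
where $W$ is a cylindrical Wiener process on $L^2(\T)$. No monotonicity of $\sigma$ is assumed. There are four regimes.
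\begin{itemize}
\item If $\ell\gg\eps$, then $\fe$ converges to the solution of \eqref{lim} with $F=0$.
\item If $\ell\sim\lambda\eps$, it converges to the solution of \eqref{lim} with an explicit flux $F=F_\lambda$. In general this flux does not vanish, although the mean velocity is zero. It is missed if one takes the two limits one after the other.
\item If $\eps^2|\log\eps|^{n_0}\le\ell\ll\eps$ and $\nu$ has a bounded density, the flux generically diverges like $\log(\eps/\ell)$. When $\nu$ is symmetric, which includes the physical case of the uniform measure, it cancels and we obtain \eqref{lim} with $F=0$.
\item If $\ell$ is below an explicit multiple of $\eps^2$, then $\fe\to0$. For a constant opacity the multiple is optimal.
\end{itemize}
To our knowledge, this is the first derivation of a singular stochastic PDE from a radiative transfer equation. For constant $\sigma$ the limit is the multiplicative stochastic heat equation, whose logarithm solves the KPZ equation. We work in dimension one, where \eqref{lim} makes sense. We do not identify the limit in the logarithmic window between the last two regimes.
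\medskip

Several related phenomena are known. The linear stochastic heat equation is a limit of equations with smoothed noise \cite{BC} and of directed polymers \cite{AKQ}. Renormalized approximations of non-linear parabolic equations are treated in \cite{HP,BGN}. Hairer \cite{H} and Hairer and Maas \cite{HM} discovered that perturbing a rough parabolic equation at small scales can leave a finite correction in the limit. Cerrai and Xi \cite{CX} and Cerrai and Debussche \cite{CD} found a noise-induced drift in the small-mass limit of wave equations with variable friction and coloured noise. The flux $F_\lambda$ belongs to this family of effects. In our problem, however, the approximating equation has no smoothing effect, and the noise may oscillate far below the mean free path.
\medskip

The current of \eqref{rt} is $\eps^{-1}$ times a non-linear expression in fluctuations of size $\sqrt\eps$. These fluctuations must therefore be identified up to $o(\sqrt\eps)$, whereas $L(\fe)$ itself may be only logarithmically small. We expand $\fe$ around a local average $c$ of its density, with two stochastic correctors that depend on the value of $c$. A corrected energy identity bounds the remainder by a small multiple of the oscillation of the density. Conversely, integration along two characteristics bounds this oscillation in terms of the remainder. The two inequalities close without any pointwise estimate on $\fe$.
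\medskip

Section \ref{sec2} contains the hypotheses and the statements, and Section \ref{sec3} a formal computation of the limit. The convergence is proved in Section \ref{sec4} and the extinction in Section \ref{sec5}. Two linear estimates are deferred to the appendices.

\section{Preliminaries and main results}\label{sec2}

\subsection{Notations and hypotheses}

We set $\T=\R/\Z$ and assume that $\li v=0$ and $K=\li{v^2}>0$. The norm and the scalar product of $L^2(\T\times V,\dd x\,\dd\nu)$ are written $\|\cdot\|$ and $(\cdot,\cdot)$; they also apply to functions of $x$ alone. A star denotes complex conjugation. We put $m_i(f)=\li{v^i(f-\li f)}$ for $i=1,2$. The opacity belongs to $C^2([0,\infty))$ and satisfies, for $a\ge0$,
\begin{enumerate}
\item[(H1)] $0<\sigma_*\le\sigma(a)\le\sigma^*$;
\item[(H2)] $(1+a)|\sigma'(a)|+(1+a)^2|\sigma''(a)|\le C$.
\end{enumerate}
Distinguishing the cases $a'\ge a/2$ and $a'<a/2$, we see that
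\begin{equation}\label{sig}
a\,|\sigma(a')-\sigma(a)|\le C|a'-a|,\qquad a,a'\ge0.
\end{equation}
We define $\Phi(a)=\int_0^a\sigma^{-1}$. The initial datum $\rin(x)$ is deterministic, smooth, non-negative and not identically zero.

\subsection{The random noise}

Write $W=\sum_{k\in2\pi\Z}e^{ikx}\beta_k$, where $\beta_{-k}=\beta_k^*$ and $\E|\beta_k(t)|^2=t$. Fix an even probability density $\varphi\in C_c^\infty((-\frac14,\frac14))$ and let $\hat\varphi(\xi)=\int e^{-i\xi x}\varphi(x)\,\dd x$. For $\ell\le1$, let $Q_\ell$ be the convolution with $\ell^{-1}\varphi(\cdot/\ell)$ and set
\[
W^\ell=Q_\ell W=\sum_k\hat\varphi(\ell k)e^{ikx}\beta_k .
\]
The spatial covariance of $W^\ell$ is the periodization $\cC_\ell$ of $\ell^{-1}(\varphi*\varphi)(\cdot/\ell)$. It is non-negative and has integral one. We put
\[
\kappa=\cC_\ell(0)=\ell^{-1}\|\varphi\|^2_{L^2(\R)},\qquad\theta=\eps^2\kappa .
\]
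Since $f\,\dd W^\ell=f\circ\dd W^\ell-\frac\kappa2f\,\dd t$, equation \eqref{rt} is the Stratonovich equation of \cite{DDV} renormalized by the divergent constant $\kappa/2$.

\subsection{Properties of the linearized operator}

For $s>0$ and $\xi\ne0$, let $z=z_{s,\xi}(t,v)$ solve
\[
\partial_tz+i\xi vz=sLz,\qquad z(0)=1.
\]
Set $z_j=\partial_s^jz$ and $\gamma(\xi)=\int_0^\infty\li{v|Lz_{1,\xi}|^2}\,\dd t$, where $z_{1,\xi}$ is the solution for $s=1$. We write $|\cdot|_2$ for the norm of $L^2(0,\infty)$.

\begin{lemma}\label{modes}
The following holds for each $j\ge0$, locally uniformly in $s>0$.
\begin{enumerate}
\item $\int_0^\infty\li{|Lz_j|^2}\,\dd t\le C$ and $\sup_v|z_j(\cdot,v)|_2^2\le C(1+\xi^{-2})$.
\item If $\nu$ has a bounded density, then $|\li{v^iz_j}|_2^2\le C/|\xi|$ for $|\xi|\ge1$ and $i=0,1,2$.
\item The function $\gamma$ is continuous on $\R\setminus\{0\}$, is bounded by $1/2$, and vanishes if $\nu$ is symmetric. Moreover $-\mathrm{Re}\int_0^\infty\li z^{\,*}\,\li{vz}\,\dd t=s^{-1}\gamma(\xi/s)$.
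\item As $\xi\to0$, $\gamma(\xi)\to\li{v^3}/(2K)$. If $\nu$ has a bounded density $\nu'$, then $|\xi|\gamma(\xi)\to-\pi\int v\,\nu'(v)^2\dd v$ as $|\xi|\to\infty$.
\end{enumerate}
\end{lemma}

\noindent We prove this in Appendix A. For $\lambda>0$, define
\begin{equation}\label{flux}
\Gamma(\lambda)=\frac1{2\pi}\int_\R\hat\varphi(\lambda\xi)^2\gamma(\xi)\,\dd\xi,\qquad
F_\lambda(a)=a^2\,\frac{\sigma'(a)}{\sigma(a)}\,\Gamma\big(\lambda\sigma(a)\big).
\end{equation}
The function $\Gamma$ is smooth, so $F_\lambda$ is Lipschitz continuous by (H2). By item 4, $\lambda\Gamma(\lambda)\to\|\varphi\|_{L^2}^2\li{v^3}/(2K)$ as $\lambda\to\infty$. In particular, if $\li{v^3}\neq0$ and $\sigma$ is not constant, then $F_\lambda$ is not constant for large $\lambda$.

\subsection{Main results}

Solutions of \eqref{rt} and \eqref{lim} are those of Propositions \ref{solkin} and \ref{sollim}. Throughout, $\ell=\ell(\eps)\to0$ as $\eps\to0$.

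\begin{theorem}\label{main}
There is a numerical constant $n_0$ with the following property. Suppose that one of these conditions holds:
\begin{enumerate}
\item[(i)] $\ell/\eps\to\infty$, and $F=0$;
\item[(ii)] $\ell/\eps\to\lambda\in(0,\infty)$, and $F=F_\lambda$;
\item[(iii)] $\nu$ has an even bounded density, $\ell\ge\eps^2|\log\eps|^{n_0}$, and $F=0$.
\end{enumerate}
Then $\fe$ converges to the solution $u$ of \eqref{lim} in probability in $L^2((0,T)\times\T\times V)$, and
\[
\E\int_0^T\|\fe(t)-u(t)\|_{L^1_{x,v}}\,\dd t\longrightarrow0 .
\]
\end{theorem}

\noindent The symmetry assumption in (iii) cannot be dropped.

\begin{proposition}\label{asym}
Suppose that $\nu$ has a bounded density with $\int v\,\nu'(v)^2\dd v\ne0$, that $\ell\ge\eps^2|\log\eps|^{n_0}$ and that $\ell/\eps\to0$. If a subsequence of $\fe$ converges in probability in $L^2((0,T)\times\T\times V)$ to some $u(t,x)$, then $u^2\sigma'(u)/\sigma(u)$ does not depend on $x$.
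\end{proposition}

\noindent The exponent $2$ in (iii) cannot be improved either. Let $M^\eps_t=\|\fe(t)\|_{L^1_{x,v}}$.

\begin{theorem}\label{ext}
\begin{enumerate}
\item If $\liminf\theta>3\sigma^*$, then $M^\eps_t\to0$ in probability for every $t>0$.
\item If $\sigma$ is constant, $\nu$ has a bounded density and $\theta\to\theta_0\in(0,3\sigma)$, then $\liminf\PP(M^\eps_T\ge M_0^\eps/2)>0$ for every $T$.
\end{enumerate}
\end{theorem}

\section{Formal Hilbert expansion}\label{sec3}

This section is heuristic and is not used in the proofs. The density $\rho=\li f$ satisfies $\dd\rho+\partial_xj\,\dd t=\rho\,\dd W^\ell$, with $j=\eps^{-1}\li{vf}$. Write the equation for $\Phi(f)$, multiply it by $\eps v$ and average in $v$. Discarding the time derivative and the noise terms, we find
\[
j\approx-K\partial_x\Phi(\rho)+\frac1\eps\,\frac{\sigma'(\rho)}{\sigma(\rho)}\,\li{v(Lf)^2}.
\]
The energy balance shows that $(Lf)^2$ is of order $\theta$. The last term is thus at most of order $\eps/\ell$, which explains case (i). Near a point where $\rho\approx a$, we expect
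\[
f\approx a+aZ+aY .
\]
Here $Z$ is the Gaussian solution of the linear equation with opacity $\sigma(a)$ and additive noise, and $Y$ accounts for the multiplicative character of the noise. In Fourier variables one gets $\E\li{v(LZ)^2}\approx\eps\,\Gamma(\sigma(a)\ell/\eps)$, which leads to \eqref{flux}.

The corrector $Y$ is of order $\theta$, so it exceeds $\sqrt\eps$ when $\ell\ll\eps^{3/2}$. Its velocity averages are much smaller. For this reason the rigorous proof uses an expression of $j$ that involves only velocity averages.

\section{Convergence of $\fe$}\label{sec4}

From now on we write $f=\fe$ and $\rho=\li{\fe}$.

\subsection{Resolution of the kinetic problem}

\begin{proposition}\label{solkin}
Equation \eqref{rt} has a unique non-negative adapted solution which is continuous in $(t,x,v)$ and $C^1$ in $x$. The mass $M^\eps$ is a martingale, and $\E\|f(t)\|_{L^p}^p\le e^{p^2\kappa t}\|\rin\|_{L^p}^p$ for $p\ge2$. For $t,h\ge0$,
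\begin{equation}\label{beam}
f(t+\eps^2h,x+\eps hv,v)\ge f(t,x,v)\,e^{G(x,v)-\theta h/2-\sigma^*h},\qquad
G(x,v)=\int_0^{\eps^2h}W^\ell\Big(t+\dd t',x+\frac{vt'}\eps\Big).
\end{equation}
\end{proposition}

\begin{proof}
The field $\cE_t(x,v)=\exp\big(\int_0^tW^\ell(\dd t',x+vt'/\eps)-\kappa t/2\big)$ is positive and smooth in $(x,v)$. Put $\tilde f=f(t,x+vt/\eps,v)/\cE_t$ and $\rho^\sharp=\rho(t,x+vt/\eps)$. Then \eqref{rt} becomes
\[
\eps^2\partial_t\tilde f=\sigma(\rho^\sharp)\big(\rho^\sharp/\cE_t-\tilde f\big).
\]
For each $\omega$, this is a differential equation in $C(\T\times V)$ with a locally Lipschitz right-hand side of linear growth. It preserves positivity, and $\partial_x\tilde f$ solves a linear equation with bounded coefficients. This gives existence and uniqueness. Dropping the gain term gives \eqref{beam}. The other assertions follow from It\^o's formula, since $\li{Lf}=0$ and $\li{f^{p-1}Lf}\le0$.
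\end{proof}

\subsection{Resolution of the limiting equation}

Let $F$ be Lipschitz continuous with $F(0)=0$. For $a<0$ we set $F(a)=0$ and $\Phi(a)=a/\sigma(0)$. Write $\cA(u)=K\partial_x^2\Phi(u)-\partial_xF(u)$ and $\cR=(\mu^2-\partial_x^2)^{-1}$. We equip $H^{-1}(\T)$ with the scalar product $(w,w')_-=(w,\cR w')$.

Multiplication by $w\in L^2$ is a Hilbert--Schmidt operator from $L^2$ to $H^{-1}$. Its squared norm is $n_\mu\|w\|^2$, where $n_\mu=\sum_k(\mu^2+k^2)^{-1}$. Since $\partial_x^2\cR=\mu^2\cR-1$, we have, for $w=u_1-u_2$,
\[
(\cA(u_1)-\cA(u_2),w)_-\le-\frac K{\sigma^*}\|w\|^2+C_\mu\|w\|\,\|w\|_- .
\]
As $n_\mu\to0$ when $\mu\to\infty$, we can fix $\mu$ so that
\begin{equation}\label{mono}
2(\cA(u_1)-\cA(u_2),w)_-+6n_\mu\|w\|^2\le-\frac K{\sigma^*}\|w\|^2+C\|w\|_-^2 .
\end{equation}

\begin{proposition}\label{sollim}
Equation \eqref{lim} has a unique adapted solution in $L^2(\Omega;C([0,T];H^{-1})\cap L^2(0,T;L^2))$. It is non-negative, and $(u(t),1)$ is a martingale.
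\end{proposition}

\begin{proof}
In the triple $L^2\subset H^{-1}\subset H^{-2}$, the coefficients are Lipschitz continuous. By \eqref{mono} they are monotone and coercive. Under these conditions the theorem of Krylov and Rozovskii \cite{KR} gives existence, uniqueness and It\^o's formula for $\|\cdot\|_-^2$. This use of the variational method for white noise is known; see \cite[Section 2]{DGG}.

Let $u_\ell$ be the solution with $W^\ell$ in place of $W$. Its Fourier--Galerkin approximations satisfy the usual $L^2$ energy estimate, so $u_\ell\in L^2(\Omega\times(0,T);H^1)$. It\^o's formula for the negative part gives $\E\|u_\ell^-(t)\|^2\le\kappa\int_0^t\E\|u_\ell^-\|^2$, whence $u_\ell\ge0$. By \eqref{mono}, $u_\ell\to u$ in $L^2(\Omega\times(0,T)\times\T)$ as $\ell\to0$, so $u\ge0$. The last assertion follows by testing \eqref{lim} against $1$.
\end{proof}

\subsection{Definition of the two correctors}

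Put $\Lambda=|\log\eps|$ and $\eta=\Lambda^{-n_0/6}$. In the rest of Section \ref{sec4} we assume that $\eps$ is small, that $\ell\ge\eps^2\Lambda^{n_0}$, and that
\begin{equation}\label{standing}
\text{either }\ \inf_\eps\ell/\eps>0\ \text{ or $\nu$ has a bounded density.}
\end{equation}
This covers Theorem \ref{main} and Proposition \ref{asym}, and it implies $\theta\le C\eta^6$.

We write $A\lesssim B$ if $A\le C\Lambda^mB$, where $C$ does not depend on $\eps$ and $m$ is a numerical constant which does not depend on $n_0$. Finitely many exponents $m$ occur below. We choose $n_0$ so large that $\Lambda^m\eta\to0$ for all of them.

Split $W^\ell=W^<+W^>$ according to whether $|k|\le\eta^2/\eps$ or $|k|>\eta^2/\eps$. The two parts are independent. Their pointwise variances $\kappa_<$ and $\kappa_>$ satisfy
\begin{equation}\label{kappas}
\eps^2\kappa_<\le C\eta^2\eps,\qquad\eps^2\kappa_>\le C\eta^6 .
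\end{equation}
Let $D=\eps^2\partial_t+\eps v\partial_x$. We abbreviate the It\^o equation $\eps^2\dd\phi+\eps v\partial_x\phi\,\dd t=S\,\dd t+\eps^2B\,\dd W$ as $D\phi=S+\eps^2B\dot W$.

Enlarging the probability space, we extend $W$ to negative times. For $s\in[\sigma_*,\sigma^*]$, the field
\[
Z^s(t,x,v)=\sum_{|k|>\eta^2/\eps}\hat\varphi(\ell k)e^{ikx}\int_{-\infty}^tz_{s,\eps k}\Big(\frac{t-t'}{\eps^2},v\Big)\dd\beta_k(t')
\]
is stationary in $(t,x)$. It solves the first of the following equations, and we define $Y^s$ by the second one, with $Y^s(0)=0$:
\begin{equation}\label{ZY}
DZ^s=sLZ^s+\eps^2\dot W^>,\qquad DY^s=-sY^s+\eps^2(Z^s+Y^s)\dot W^> .
\end{equation}
For a level $a\ge0$, the two correctors and their sum are the random fields
\[
f_1(a)=aZ^{\sigma(a)},\qquad f_2(a)=aY^{\sigma(a)},\qquad\zeta(a)=f_1(a)+f_2(a).
\]
A prime on these fields denotes the derivative with respect to $a$.

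We also need some averaging operators. Choose $v_0>0$ such that $[v_0,1]$ and $[-1,-v_0]$ have positive $\nu$-measure. Let $\chi$ be a smooth probability density supported in the interior of the triangle $\Delta=\{0\le h\le1,\ |y|\le v_0h\}$. Set
\[
\delta_{h,y}\phi(t,x)=\phi(t-\eps^2h,x-\eps y)-\phi(t,x),\qquad
\cK\phi=\phi+\int_\Delta\chi\,\delta_{h,y}\phi\,\dd h\,\dd y,
\]
\[
\cK_0=1-\cK,\qquad\cK_1=\eps^2\partial_t\cK,\qquad\cK_2=\eps\partial_x\cK,\qquad J_b\phi(x)=\frac1b\int_0^b\phi(x+y)\,\dd y .
\]
The operators $\cK_0,\cK_1,\cK_2$ are the integrals of $\delta_{h,y}$ against $-\chi$, $\partial_h\chi$ and $\partial_y\chi$. For a function $\phi(t,x,v)$, define
\[
U(\phi)=(U_0,\dots,U_4)=\big(\cK_0\li\phi,\ \cK_1\li\phi,\ \cK_2\li\phi,\ m_1(\phi),\ m_2(\phi)\big).
\]
Finally, set
\begin{gather*}
B_s(U)=-U_0U_3-s^{-1}\big[U_1U_3+(KU_0+U_4)U_2\big],\qquad U^s=U(Z^s),\qquad\Xi^s=\eps^{-1}B_s(U^s),\\
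\Gamma_\eps(s)=\frac\eps s\sum_{|k|>\eta^2/\eps}\hat\varphi(\ell k)^2\,\gamma\Big(\frac{\eps k}s\Big),\qquad
F^\eps(a)=a^2\,\frac{\sigma'(a)}{\sigma(a)}\,\Gamma_\eps(\sigma(a)).
\end{gather*}

\begin{lemma}\label{corr}
We have $|\Gamma_\eps|+|\Gamma_\eps'|\lesssim1$. With probability tending to one, the following bounds hold for all $t\in[0,T]$, $x$, $v$, $s$, $(h,y)\in\Delta$, $i\in\{0,1,2\}$ and $j\in\{0,1\}$:
\begin{equation}\label{good}
\begin{gathered}
|\partial_s^jZ^s|+|\partial_s^jY^s|\lesssim\eta^3,\qquad|\li{Z^s}|\lesssim\sqrt\eps/\eta,\qquad|\li{v^iY^s}|\lesssim\eta^3\sqrt\eps,\\
|\delta_{h,y}\li{Z^s}|+|\partial_s^jU^s|\lesssim\sqrt\eps,\qquad|J_{\eps^{3/4}}\Xi^s-\Gamma_\eps(s)|\lesssim\eps^{1/8}.
\end{gathered}
\end{equation}
The implicit constants are deterministic.
\end{lemma}

\noindent This lemma involves only the linear equations \eqref{ZY}. It is proved in Appendix B.

\subsection{Equation satisfied by the remainder}

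Let $\tau$ be the minimum of $T$ and of the first time at which \eqref{good} fails, or $M^\eps_t>\Lambda$, or $\int_0^t\|\rho\|^2>\Lambda$. This is a stopping time. All pointwise bounds below hold for $0\le t\le\tau$ on the event $\{\tau>0\}$. We use the notation
\[
\nn\phi^2=\E\int_0^\tau\|\phi(t)\|^2\dd t,\qquad\osc(\phi)=\sup_{(h,y)\in\Delta}\nn{\mathbf 1_{t\ge\eps^2}\,\delta_{h,y}\phi}.
\]
Extend $\rho$ by $\rin$ for $t<0$ and put $c=\cK\rho$. The field $c$ is smooth, adapted and non-negative, and $\nn\rho+\nn c\lesssim1$. We define the remainder $r$ and its fluctuating part $g$ by
\[
r=f-f_1(c)-f_2(c),\qquad g=r-c .
\]
For a fixed level $a$, \eqref{ZY} gives
\[
D\zeta(a)=\sigma(a)L\zeta(a)-\sigma(a)\li{f_2}(a)+\eps^2\big(a+\zeta(a)\big)\dot W^> .
\]
Since $c$ is $C^1$ in time, the It\^o--Wentzell formula for $\zeta(c)$ contains no covariation term. Hence
\begin{equation}\label{eqr}
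Dr=\sigma(\rho)Lr+S_1+S_2+\eps^2\big(g\,\dot W^>+f\,\dot W^<\big),
\end{equation}
where
\[
S_1=\big(\sigma(\rho)-\sigma(c)\big)L\zeta(c),\qquad S_2=\sigma(c)\li{f_2}(c)-\zeta'(c)Dc,\qquad Dc=\cK_1\rho+v\cK_2\rho .
\]

\subsection{Estimate of the remainder}

\begin{proposition}\label{key}
We have
\[
\nn{U(f)-c\,U^{\sigma(c)}}\lesssim\eta\sqrt\eps,\qquad\nn{U(f)}\lesssim\sqrt\eps,\qquad\nn{Lf}\lesssim\eta .
\]
\end{proposition}

\begin{proof}
Put $A=\sqrt\eps+\osc(\rho)$ and $\cD=\nn{Lr}$. Both are finite by Proposition \ref{solkin}.

\emph{Step 1: The source terms.} Proposition \ref{solkin} gives $\E\|f(t)\|^2\le C$ for $t\le\eps^2$. Together with \eqref{good}, this yields
\begin{equation}\label{layer}
\nn{\mathbf 1_{t\le\eps^2}U(f)}+\nn{\mathbf 1_{t\le\eps^2}\,c\,U^{\sigma(c)}}\lesssim\eps .
\end{equation}
Therefore $\nn{\cK_i\rho}\lesssim A$ for $i=0,1,2$. Integrating the derivatives of $c$ along a segment, we also get $\osc(c)\lesssim A$. By \eqref{good} and (H2),
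\[
|\zeta(a)|\lesssim\eta^3a,\qquad|f_1'(a)|+|f_2'(a)|\lesssim\eta^3,\qquad|\li\zeta(a)|\lesssim a\sqrt\eps/\eta,\qquad|\li{v^if_2}(a)|\lesssim\eta^3\sqrt\eps\,a .
\]
In particular $|S_1|\lesssim\eta^3|\cK_0\rho|$, by \eqref{sig}. Note also that $g=\cK_0\rho-\li\zeta(c)-Lr$ and $f=\rho-L\zeta(c)-Lr$. We obtain
\begin{equation}\label{sources}
\nn{S_1}+\nn{S_2}\lesssim\eta^3A,\qquad\nn g\lesssim A/\eta+\cD,\qquad\nn f\lesssim1+\cD .
\end{equation}
With \eqref{kappas} and $\eps\le A^2$, this gives
\begin{equation}\label{noise}
\eps^2\kappa_>\nn g^2+\eps^2\kappa_<\nn f^2\lesssim\eta^2(A^2+\cD^2).
\end{equation}

\emph{Step 2: The corrected energy.} We apply It\^o's formula to $\frac12\|r\|^2$. Since $\li{S_1}=0$, we have $(S_1,r)=-(S_1,Lr)$. In $(S_2,r)=(S_2,g)+(S_2,c)$, the last term is too large to be estimated directly. To cancel it, we introduce
\[
P(a)=a\zeta(a)-\int_0^af_1(a')\,\dd a',\qquad P'(a)=a\zeta'(a)+f_2(a).
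\]
The drift of $Df_1(a)$ has zero velocity average. The drift of $DP(a)$ therefore has velocity average $-a\sigma(a)\li{f_2}(a)$. It follows that the drift of $\eps^2\dd(P(c),1)$ is $-(S_2,c)+(f_2(c),Dc)$. Thus $\mathcal H=\frac12\|r\|^2+(P(c),1)$ satisfies
\begin{multline*}
\eps^2\dd\mathcal H+\|\sigma(\rho)^{1/2}Lr\|^2\dd t=\Big[-(S_1,Lr)+(S_2,g)+(f_2(c),Dc)\\
+\frac{\eps^2}2\big(\kappa_>\|g\|^2+\kappa_<\|f\|^2\big)\Big]\dd t+\dd N,
\end{multline*}
where $N_{\cdot\wedge\tau}$ is a martingale by Proposition \ref{solkin}.

The term $(f_2(c),Dc)$ equals $(\li{f_2}(c),\cK_1\rho)+(\li{vf_2}(c),\cK_2\rho)$. Its expected integral is $\lesssim\eta^3A^2$. Next we bound the boundary terms on $\{\tau>0\}$. We have $\mathcal H(0)\lesssim1$. The bound on the mass gives $\|c\|_{L^1}\le\Lambda$ and $\|c\|_{L^\infty}\le C\Lambda/\eps$. Since $|P(c)|\lesssim\eta^3c^2$, it follows that $-\eps^2\mathcal H(\tau)\lesssim\eta^3\eps$.

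We integrate over $[0,\tau]$, take expectations and use \eqref{sources} and \eqref{noise}. This gives $\cD^2\lesssim\eta^2(A^2+\cD^2)$. By the choice of $n_0$,
\begin{equation}\label{diss}
\cD\lesssim\eta A .
\end{equation}

\emph{Step 3: The oscillation of $\li r$.} Let $S=\sigma(\rho)Lr+S_1+S_2$. For each $v$, define
\[
I(v)=\E\int_0^\tau\!\!\int_\T\big(|Lr|^2+S^2+\eps^2\kappa_>g^2+\eps^2\kappa_<f^2\big)(t,x,v)\,\dd x\,\dd t .
\]
By \eqref{sources}, \eqref{noise} and \eqref{diss}, $\li I\lesssim\eta^2A^2$. We can therefore find $v_+\ge v_0$ and $v_-\le-v_0$ such that $I(v_\pm)\lesssim\eta^2A^2$.

Integrate \eqref{eqr} along the characteristic with velocity $v$, during the time $\eps^2h\le\eps^2$. On $\{t\le\tau\}$ the stochastic integrals may be stopped at $\tau$. The It\^o isometry and the identity $\li r=r(v)+Lr(v)$ then give
\[
\nn{\mathbf 1_{t\ge\eps^2h}\,\delta_{h,hv}\li r}^2\le C\,I(v).
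\]
Every $(h,y)\in\Delta$ can be written $h_+(1,v_+)+h_-(1,v_-)$ with $h_\pm\ge0$. We apply the last bound twice and obtain $\osc(\li r)\lesssim\eta A$.

\emph{Step 4: Conclusion.} We apply $\delta_{h,y}$ to $\rho=\li r+\li{f_2}(c)+\li{f_1}(c)$. The first two terms have oscillation $\lesssim\eta A$. In the third, we replace the level $c(t-\eps^2h,x-\eps y)$ by $c(t,x)$, at a cost $\lesssim\eta^3|\delta_{h,y}c|$. Hence, uniformly on $\Delta$,
\begin{equation}\label{lin}
\nn{\mathbf 1_{t\ge\eps^2}\big(\delta_{h,y}\rho-c\,(\delta_{h,y}\li{Z^s})|_{s=\sigma(c)}\big)}\lesssim\eta A .
\end{equation}
By \eqref{good}, it follows that $A\lesssim\sqrt\eps+\eta A$. Therefore $A\lesssim\sqrt\eps$.

Integrating \eqref{lin} against $-\chi$, $\partial_h\chi$ and $\partial_y\chi$, and using \eqref{layer}, we get the first estimate for the components $U_0,U_1,U_2$. For $U_3$ and $U_4$, we write $m_i(f)=m_i(r)+c\,m_i(Z^{\sigma(c)})+m_i(f_2(c))$ and use \eqref{diss} and \eqref{good}. The second estimate follows from the first. The third follows from $Lf=Lr+L\zeta(c)$.
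\end{proof}

\subsection{Equation satisfied by the density}

\begin{proposition}\label{dens}
Let $\sq=m_1(f)/\sigma(c)$. Then $|\sq|\le\rho/\sigma_*$ and, on $[0,\tau]$,
\begin{equation}\label{eqrho}
\dd(\rho-\eps\partial_x\sq)=\big[\partial_x^2(K\Phi(\rho)+R_2)-\partial_x(F^\eps(\rho)+R_1)\big]\dd t+\rho\,\dd W^\ell-\eps\partial_x(\sq\,\dd W^\ell),
\end{equation}
where
\[
\E\int_0^\tau\|R_1\|_{L^1}\dd t+\nn{R_2}+\nn\sq\lesssim\eta .
\]
\end{proposition}

\begin{proof}
Write $U=U(f)$. The bounds on $\sq$ follow from $f\ge0$ and Proposition \ref{key}.

\emph{Step 1: An identity for the current.} The first two moments of \eqref{rt} are
\[
\dd\rho+\eps^{-1}\partial_xU_3\,\dd t=\rho\,\dd W^\ell,\qquad
\eps\,\dd U_3+\partial_x(K\rho+U_4)\,\dd t=-\eps^{-1}\sigma(\rho)U_3\,\dd t+\eps U_3\,\dd W^\ell .
\]
Set $\mathsf p=K\Phi(c)+(KU_0+U_4)/\sigma(c)$ and divide the second equation by $\sigma(c)$. The chain rule gives
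\[
\eps\,\dd\sq+\partial_x\mathsf p\,\dd t=(\Pi-\eps^{-1}U_3)\,\dd t+\eps\sq\,\dd W^\ell,
\]
where
\[
\eps\Pi=-\frac{\sigma(\rho)-\sigma(c)}{\sigma(c)}\,U_3-\frac{\sigma'(c)}{\sigma(c)^2}\big[U_1U_3+(KU_0+U_4)U_2\big].
\]
Eliminating $\eps^{-1}U_3$, we obtain \eqref{eqrho} with the drift $\partial_x^2\mathsf p-\partial_x\Pi$. Since $|\mathsf p-K\Phi(\rho)|\le C|U|$, it remains to study $\Pi$. We call a field \emph{negligible} if the expected integral over $[0,\tau]$ of its $L^1$ norm is $\lesssim\eta$.

\emph{Step 2: Linearization.} Let $\mathcal T(w)=\sigma(c+w)-\sigma(c)-\sigma'(c)w$ for $w\ge-c$. Then
\[
\eps\Pi=\frac{\sigma'(c)}{\sigma(c)}B_{\sigma(c)}(U)-\frac{\mathcal T(U_0)\,U_3}{\sigma(c)} .
\]
By (H2), $\mathcal T$ is Lipschitz continuous and $|\mathcal T(cw)|\le Cw^2$ for $|w|\le1/2$. Hence $|\mathcal T(U_0)|\lesssim|U_0-cU_0^{\sigma(c)}|+\eps$. Moreover, with $s=\sigma(c)$,
\[
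|B_s(U)-c^2B_s(U^s)|\le C\,|U-cU^s|\,\big(|U|+c|U^s|\big).
\]
Define the field $\Theta(a)=a^2\sigma'(a)\sigma(a)^{-1}\,\Xi^{\sigma(a)}$. By Proposition \ref{key} and the Cauchy--Schwarz inequality, $\Pi-\Theta(c)$ is negligible.

\emph{Step 3: Averaging.} By \eqref{good} and (H2), we have $|\Theta(a)|\lesssim a$ and $|\Theta'(a)|\lesssim1$. Let $b=\eps^{3/4}$. Then $\Theta(c)=J_b[\Theta(c)]+\partial_xR$ with $\|R\|\le b\|\Theta(c)\|$, and we include $R$ in $R_2$.

In $J_b[\Theta(c)](x)$, we replace the level $c(x+y)$ by $c(x)$. The error has $L^2$ norm $\lesssim b\|\partial_xc\|=\eps^{-1/4}\|U_2\|$, so it is negligible. By the last bound in \eqref{good}, the resulting field differs from $F^\eps(c)$ by a term $\lesssim\eps^{1/8}c$. Finally, Lemma \ref{corr} gives $|F^\eps(c)-F^\eps(\rho)|\lesssim|U_0|$. The sum of the negligible terms defines $R_1$.
\end{proof}

\subsection{Passage to the limit}

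\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: The flux.} In case (i), $|\Gamma_\eps|\le C\eps\kappa\to0$. In case (ii), $\Gamma_\eps(s)$ is a Riemann sum which converges to $\Gamma(\lambda s)$, uniformly on $[\sigma_*,\sigma^*]$. In case (iii), $\Gamma_\eps=0$. In all three cases, $|F^\eps(a)-F(a)|\le o(1)\,a$.

\emph{Step 2: Comparison with $u$.} Let $J=J_\eps$ and $\tilde\rho=J(\rho-\eps\partial_x\sq)$. The operator $\eps\partial_xJ$ has norm at most $2$ on every $L^p$, so $\|\tilde\rho\|_{L^1}\le C\Lambda$ on $[0,\tau]$. For $|y|\le\eps$, we have $\|\rho(\cdot+y)-\rho\|\le2\|\cK_0\rho\|+\|\cK_2\rho\|$. By Proposition \ref{key},
\[
\nn{\tilde\rho-\rho}+\nn{J\Phi(\rho)-\Phi(\tilde\rho)}+\nn{JF(\rho)-F(\tilde\rho)}\lesssim\eta .
\]
We apply $J$ to \eqref{eqrho}. The difference $w=\tilde\rho-u$ then satisfies
\[
\dd w=\big[\cA(\tilde\rho)-\cA(u)+\partial_x^2R_3-\partial_x(JR_1+R_4)\big]\dd t+\Sigma\,\dd W .
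\]
Here $\nn{R_3}\to0$. The term $R_4=JF^\eps(\rho)-F(\tilde\rho)$ is bounded in $L^2$ by $o(1)(\|w\|+\|u\|)$, up to a term which tends to $0$ for $\nn\cdot$. The operator $\Sigma$ is
\[
\Sigma\phi=J\big((\rho-u)Q_\ell\phi\big)+\big[J(uQ_\ell\phi)-u\phi\big]-\eps\partial_xJ(\sq\,Q_\ell\phi).
\]
Consider the squared Hilbert--Schmidt norms of these three terms from $L^2$ to $H^{-1}$. The first is at most $n_\mu\|\rho-u\|^2$ and the third at most $\theta\|\sq\|^2$. The second tends to $0$ in $L^1(\Omega\times(0,T))$ by dominated convergence, because $J$ and $Q_\ell$ are contractions which converge strongly to the identity and $Q_\ell$ is self-adjoint. So the squared norm of $\Sigma$ is at most $6n_\mu\|w\|^2$, up to a term whose expected integral tends to $0$.

Let $\tau'$ be the minimum of $\tau$ and of the first time at which $(u,1)>\Lambda$. Since $u\ge0$, on $[0,\tau']$ we have
\[
|(JR_1,\partial_x\cR w)|\le C\|R_1\|_{L^1}\|w\|_{L^1}\le C\Lambda\|R_1\|_{L^1}.
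\]
Also $|(R_3,\partial_x^2\cR w)|\le\|R_3\|\,\|w\|$ and $|(R_4,\partial_x\cR w)|\le C\|R_4\|\,\|w\|$, and $w(0)=J\rin-\rin\to0$. It\^o's formula, \eqref{mono} and Young's inequality give
\[
\E\|w(t\wedge\tau')\|_-^2+\frac K{2\sigma^*}\,\E\int_0^{t\wedge\tau'}\|w\|^2\le o(1)+C\int_0^t\E\|w(t'\wedge\tau')\|_-^2\,\dd t' .
\]
By Gronwall's lemma and $\nn{Lf}\lesssim\eta$, we conclude that $\E\int_0^{\tau'}\|f-u\|^2\to0$.

\emph{Step 3: Removal of the stopping time.} In particular $\E\int_0^{\tau'}\|\rho\|^2\le C$, so this integral reaches $\Lambda$ with probability at most $C/\Lambda$. The two masses are non-negative martingales, so each exceeds $\Lambda$ with probability at most $C/\Lambda$. Together with Lemma \ref{corr}, this shows that $\PP(\tau'<T)\to0$. The convergence in probability follows. Finally, $f$ and $u$ are non-negative and have the same integral over $\Omega\times(0,T)\times\T\times V$. Scheff\'e's lemma gives the convergence in $L^1$.
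\end{proof}

\begin{proof}[Proof of Proposition \ref{asym}]
By item 4 of Lemma \ref{modes}, $\Gamma_\eps(s)/\log(\eps/\ell)\to-\int v\,\nu'(v)^2\dd v$, uniformly in $s$. The assumed convergence makes $\int_0^T\|\rho\|^2$ bounded in probability, so $\PP(\tau<T)\to0$. Test \eqref{eqrho} against $\psi\in C_c^\infty((0,T)\times\T)$. All the terms other than $\iint F^\eps(\rho)\partial_x\psi$ are bounded in probability. Dividing by $\log(\eps/\ell)$, we obtain $\iint u^2\sigma'(u)\sigma(u)^{-1}\partial_x\psi=0$.
\end{proof}

\section{Extinction of $\fe$}\label{sec5}

We use two classical methods: fractional moments, as for directed polymers \cite{CSY}, and truncated second moments, as for multiplicative chaos \cite{B}. We write $M=M^\eps$.

\begin{proof}[Proof of Theorem \ref{ext}, item 1]
Let $\alpha=2\sigma^*/\theta$, so that $\limsup\alpha<2/3$. Fix a small $\delta>0$ and set
\[
N=\theta\eps^{-3},\qquad H=\frac{2(1+\delta)}{1+\alpha}\log N,\qquad h=H/\theta .
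\]
We condition on the past up to time $t$ and study the ratio $X=M_{t+\eps^2h}/M_t$, which has mean one.

Divide $\T\times V$ into $n\le CN\log N$ rectangles with sides at most $\delta'\ell$ and $\delta'\ell/(\eps h)$. If $\delta'$ is small enough, the covariance of the field $G$ in \eqref{beam} lies in $[(1-\delta)H,H]$ on each rectangle. Let $p_i$ be the fraction of the mass $M_t$ in the $i$-th rectangle, and let $G_i$ be the $f(t)$-weighted average of $G$ on it. By \eqref{beam} and Jensen's inequality,
\[
X\ge\sum_iX_i,\qquad X_i=p_i\,e^{G_i-(1+\alpha)H/2},
\]
and $G_i$ is a centred Gaussian variable with variance in $[(1-\delta)H,H]$.

The rectangles with $p_i\ge1/(2n)$ carry at least half of the mass. For such a rectangle, the event $\{G_i\ge(1+\alpha)H\}$ implies $X_i\ge p_iN^{1+\delta}\ge4$. This event has probability at least $C^{-1}H^{-1/2}N^{-(1+\alpha)(1+\delta)/(1-\delta)}$. If $\delta$ is small enough, there is therefore $\alpha_1<2/3$ such that, for small $\eps$,
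\[
1-\E\sqrt X=\tfrac12\E(\sqrt X-1)^2\ge\tfrac18\E[X\mathbf 1_{X\ge4}]\ge\tfrac18\sum_i\E[X_i\mathbf 1_{X_i\ge4}]\ge N^{-\alpha_1}.
\]
Now $\eps^{-2}h^{-1}=\theta^{1/3}N^{2/3}/H\ge C^{-1}N^{2/3}/\log N$. We iterate over consecutive intervals of length $\eps^2h$ and find, for fixed $t>0$,
\[
\E\sqrt{M_t}\le C\exp\big(-C^{-1}tN^{2/3-\alpha_1}/\log N\big)\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext}, item 2]
Write $\sigma\equiv s$. By linearity we may assume $M_0=1$. Choose $q\in(2/3,1)$ with $q\theta_0<2s$. Then $b=(1+q)(s-q\theta/2)$ lies in $(0,2s)$ and stays away from $0$.

Let $X_t$ be a particle with initial law $\rin$ and speed $v/\eps$, where $v$ has law $\nu$ and is resampled at collisions occurring at the rate $s/\eps^2$. We denote its law and expectation by $\mathbf P$ and $\mathbf E$. For an interval $I$, set $\cE_I=\exp(\int_IW^\ell(\dd t,X_t)-\kappa|I|/2)$. Iterating Duhamel's formula gives $M_T=\mathbf E\,\cE_{[0,T]}$.

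Call the path \emph{good} if $\cE_I\le\eps^{-3}e^{s|I|/\eps^2}$ for every collision-free interval $I\subset[0,T]$. Let $M'=\mathbf E[\cE_{[0,T]}\mathbf 1_{\rm good}]\le M_T$. By the Paley--Zygmund inequality, it suffices to prove that $\E M'\to1$ and $\E M'^2\le C$.

\emph{Step 1: First moment.} We measure time in units of $\eps^2$. Under the measure $\cE_{[0,T]}\,\PP\otimes\mathbf P$, the logarithm of $\cE$ is a Brownian motion with variance $\theta$ and drift $\theta/2$, independent of the path. Let $i\le j$ be integers. By Markov's inequality with exponent $q$, the probability of a violation on an interval with endpoints in $[i,i+1]$ and $[j,j+1]$ is at most
\[
Ce^{-s(j-i)}\,\eps^{3q}\,e^{(q^2\theta/2+q\theta/2-qs)(j-i)}=C\eps^{3q}e^{-b(j-i)} .
\]
Summing over $i$ and $j$ gives $1-\E M'\le C\eps^{3q-2}\to0$.

\emph{Step 2: Second moment.} Take two independent particles $X,X'$. Let $t_0=0$, and let $t_1<t_2<\dots$ be the collision times of either particle. Put
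\[
I_i=[t_i,t_{i+1}],\qquad h_i=|I_i|/\eps^2,\qquad O_i=\int_{I_i}\cC_\ell(X_t-X_t')\,\dd t .
\]
The $h_i$ are independent and exponential with parameter $2s$. Given the paths, the noises on the intervals $I_i$ are independent, and $\E[\cE_{I_i}\cE'_{I_i}]=e^{O_i}$. If we restrict to the event where both weights are at most $\eps^{-3}e^{sh_i}$, this expectation is also bounded by
\[
(\eps^{-3}e^{sh_i})^{1-q}\,\E\,\cE_{I_i}^{1+q}=\eps^{3q-3}e^{(2s-b)h_i}.
\]
Both bounds increase with the interval, so they also apply to the interval cut at $T$. Hence
\[
\E M'^2\le\mathbf E\prod_{t_i<T}(1+a_i),\qquad a_i=2O_i+\eps^{3q-3}e^{(2s-b)h_i}\mathbf 1_{O_i>1}.
\]
We claim that, for some $\mu\ge1$ and all small $\eps$,
\begin{equation}\label{khas}
\mathbf E\sum_{i\ge0}e^{-\mu t_i}a_i\le\tfrac12,
\end{equation}
uniformly in the initial positions and in one initial velocity, the other velocity having law $\nu$. Granting this, we expand the product and apply the Markov property at the collision times, as in Khasminskii's lemma. This gives $\E M'^2\le2e^{\mu T}$.

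\emph{Step 3: Proof of \eqref{khas}.} For the initial velocity $v$, the characteristic function $\mathbf Ee^{-ik(X_t-X_0)}$ equals $z_{s,\eps k}(t/\eps^2,v)$. For $\ell\le\ell'\le1$, items 1 and 2 of Lemma \ref{modes} and $\ell\ge\eps^2/C$ give
\begin{equation}\label{green}
\begin{aligned}
\mathbf E\int_0^\infty e^{-\mu t}\cC_{\ell'}(X_t-X_t')\,\dd t
&\le C\sum_{\eps|k|\le1}\min(\mu^{-1},k^{-2})+C\sum_{\eps|k|>1}\frac{\eps^2\hat\varphi(\ell'k)^2}{|\eps k|^{1/2}}\\
&\le C(\mu^{-1/2}+\eps^{1/2}).
\end{aligned}
\end{equation}
Recall that $\Lambda=|\log\eps|$. The intervals with $h_i>\Lambda^2$ contribute $O(\eps^{-5}e^{-b\Lambda^2})$ to \eqref{khas}. On the other intervals, the terms $2O_i$ contribute at most $C(\mu^{-1/2}+\eps^{1/2})$, by \eqref{green}.

It remains to treat the case $h_i\le\Lambda^2$ and $O_i>1$. If $w_i$ is the difference of the velocities on $I_i$, then $O_i\le\eps/|w_i|$. Thus $|w_i|<\eps$, and the distance $d_i$ between the particles at time $t_i$ is at most $2\eps^2\Lambda^2$. Given the past before $t_i$, the variable $w_i$ has a bounded density and is independent of $h_i$. The remaining contribution is therefore at most
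\[
C\eps^{3q-2}\,\mathbf E\sum_ie^{-\mu t_i}\mathbf 1_{d_i\le2\eps^2\Lambda^2}\le C\eps^{3q-2}\Lambda^2 .
\]
In the last inequality we used that collisions occur at the rate $2s/\eps^2$, and \eqref{green} with $\ell'=C\eps^2\Lambda^2$. Taking $\mu$ large and then $\eps$ small proves \eqref{khas}.
\end{proof}

\section*{Appendix A}

\noindent\textbf{Proof of Lemma \ref{modes}.} Item 1 is a standard hypocoercivity computation \cite{DMS}, and item 2 is the $L^2$ averaging lemma \cite{GLPS}. We include the proofs.

\emph{Item 1.} With $z_{-1}=0$, we have $\partial_tz_j+i\xi vz_j=sLz_j+jLz_{j-1}$. The energy estimate and induction on $j$ give
\[
\sup_t\li{|z_j|^2}+\int_0^\infty\li{|Lz_j|^2}\,\dd t\le C .
\]
Put $\alpha=\li{z_j}$, $\beta=\li{vz_j}$ and $d^2=\li{|Lz_j|^2}+\li{|Lz_{j-1}|^2}$. Then $|\beta|\le d$, $\dot\alpha=-i\xi\beta$ and $\dot\beta=-i\xi K\alpha+O((1+|\xi|)d)$. We integrate the derivative of $\beta\alpha^*$ over $[0,t]$. For $I=\int_0^t|\alpha|^2$, this yields
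\[
K|\xi|\,I\le C(1+|\xi|)(1+I^{1/2}).
\]
Hence $|\alpha|_2^2\le C(1+\xi^{-2})$. The bound for each $v$ follows by induction from the equation $\partial_tz_j+(s+i\xi v)z_j=s\alpha+jLz_{j-1}$.

\emph{Item 2.} Suppose that $\partial_ty+(1+i\xi v)y=h$ and $y(0)=0$. Take the Fourier transform in time and apply the Cauchy--Schwarz inequality in $v$. Since $\int(1+(\omega+\xi v)^2)^{-1}\dd\nu\le C/|\xi|$, we get
\begin{equation}\label{avg}\tag{A.1}
|\li{v^iy}|_2^2\le\frac C{|\xi|}\int_0^\infty\li{|h|^2}\,\dd t .
\end{equation}
Let $z^0=e^{-(1+i\xi v)t}$. By Plancherel's theorem, $|\li{v^iz^0}|_2^2\le C/|\xi|$. It remains to apply \eqref{avg} to $y=z_j-z_j(0)z^0$, for which $h=z_j+sLz_j+jLz_{j-1}$ is controlled by item 1.

\emph{Item 3.} The function $\li{|z|^2}$ is non-increasing and integrable, so it tends to $0$. The energy identity then gives $\int_0^\infty\li{|Lz|^2}\,\dd t=1/(2s)$, whence $|\gamma|\le1/2$. The function $Lz$ is pointwise continuous in $\xi$ and has constant $L^2$ norm, so it is continuous in $L^2$. This proves the continuity of $\gamma$. If $\nu$ is symmetric, then $z(t,-v)=z(t,v)^*$ and $\gamma=0$. Finally,
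\[
\frac{\dd}{\dd t}\li{v|z|^2}=-2s\Big(\mathrm{Re}\,\big(\li z^{\,*}\,\li{vz}\big)+\li{v|Lz|^2}\Big).
\]
The left-hand side has integral zero over $(0,\infty)$, and $z_{s,\xi}(t)=z_{1,\xi/s}(st)$. The stated identity follows.

\emph{Item 4.} Take $s=1$. The function $y=i\xi v\li z-Lz$ satisfies
\[
\partial_ty+y=i\xi vLz+i\xi(1-i\xi v)\li{vz},\qquad y(0)=i\xi v .
\]
So $\int_0^\infty\li{|y|^2}\,\dd t=O(\xi^2)$ as $\xi\to0$. Therefore $\frac12=K\xi^2|\li z|_2^2+o(1)$ and $\gamma(\xi)=\li{v^3}\,\xi^2|\li z|_2^2+o(1)$, which gives the first limit.

For large $|\xi|$, we apply \eqref{avg} to $y=z-z^0$ and $h=\li z$. This gives $|\li{v^i(z-z^0)}|_2\le C/|\xi|$. By items 2 and 3 and Plancherel's theorem,
\[
|\xi|\gamma(\xi)=-\mathrm{Re}\int_0^\infty e^{-2t/|\xi|}\,\widehat{\nu'}(t)^*\,\widehat{v\nu'}(t)\,\dd t+O(|\xi|^{-1/2})\longrightarrow-\pi\int v\,\nu'(v)^2\dd v .\qquad\square
\]

\section*{Appendix B}

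\noindent\textbf{Proof of Lemma \ref{corr}.} Let $p=\Lambda$. For a random field $X$, we denote by $[X]$ the supremum of its $L^p(\Omega)$ norm over all its parameters. We first prove \eqref{good} with $[\cdot]$ in place of $|\cdot|$.

\emph{Step 1: The Gaussian fields.} In the first case of \eqref{standing}, put $\omega_k=\eps^2\hat\varphi(\ell k)^2$. In the second, put $\omega_k=\eps^2\hat\varphi(\ell k)^2/(1+\eps|k|)$. In both cases, $\omega_k\le\eps^2$ and $\sum_k\omega_k\le C\eps\Lambda$.

We claim that the $k$-th Fourier coefficients of $m_i(Z^s)$, of $\delta_{h,y}\li{Z^s}$ and of their $s$-derivatives have variance at most $C\omega_k$. This follows directly from Lemma \ref{modes}, except for $\delta_{h,y}\li{Z^s}$ when $\xi=\eps k$ satisfies $|\xi|\le1$. In that case, let $\alpha=\li{z_j}\mathbf 1_{t\ge0}$. Since $\partial_t\li{z_j}=-i\xi\li{vz_j}$,
\[
|e^{-i\xi y}\alpha(\cdot-h)-\alpha|_2\le C\big(1+|\partial_t\li{z_j}|_2+|\xi|\,|\li{z_j}|_2\big)\le C,
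\]
which proves the claim. The same bound then holds for $\partial_s^jU^s$. Lemma \ref{modes} also gives
\[
\E|\partial_s^jZ^s|^2\le C\eps^2\!\!\sum_{|k|>\eta^2/\eps}\!\!\hat\varphi(\ell k)^2\big(1+(\eps k)^{-2}\big)\le C\Big(\theta+\frac\eps{\eta^2}\Big),\qquad
\E|\li{Z^s}|^2\le C\Big(\eps\Lambda+\frac\eps{\eta^2}\Big).
\]
For Gaussian variables, the $L^p$ norm is at most $\sqrt p$ times the $L^2$ norm. This proves the bounds on $Z^s$ and $U^s$.

\emph{Step 2: The field $Y^s$.} With $x_{t'}=x-v(t-t')/\eps$, define
\[
\mathcal IX(t,x,v)=\int_0^te^{-s(t-t')/\eps^2}X(t',x_{t'},v)\,W^>(\dd t',x_{t'}).
\]
Then $Y^s=\mathcal I(Z^s+Y^s)$. The Burkholder--Davis--Gundy inequality, with constant $C\sqrt p$, and Minkowski's inequality give $[\mathcal IX]\le C\sqrt{p\theta}\,[X]$. The same bound holds for the $s$-derivatives of $\mathcal I$. Since $p\theta\to0$, the series $Y^s=\sum_{n\ge1}\mathcal I^nZ^s$ converges geometrically, as do its derivatives. We get $[\partial_s^jY^s]\lesssim\eta^3$.

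The covariance of $W^>$ is bounded in absolute value by $\cC_\ell+\kappa_<$. The same two inequalities therefore give
\[
[\li{v^i\mathcal IX}]^2\le Cp\,[X]^2\,\eps^2\int_0^\infty e^{-\sigma_*h}\iint\big(\cC_\ell(\eps h(v-v'))+\kappa_<\big)\,\dd\nu(v)\,\dd\nu(v')\,\dd h .
\]
The velocity integral of $\cC_\ell$ is at most $\kappa$. If $\nu$ has a bounded density, it is also at most $C(1+1/(\eps h))$. In both cases of \eqref{standing}, the right-hand side is $\lesssim\eps[X]^2$. Taking $X=Z^s+Y^s$, we obtain $[\li{v^iY^s}]\lesssim\eta^3\sqrt\eps$.

\emph{Step 3: The field $\Xi^s$.} We write $Z=Z^s$ and $U=U^s$. Since $\li v=0$, \eqref{ZY} gives
\[
\eps^2\partial_tU_3+\eps\partial_x(K\li Z+U_4)=-sU_3 .
\]
Multiply by $\cK\li Z$ and take expectations. By stationarity in $(t,x)$,
\[
\E\big[U_1U_3+(K\li Z+U_4)U_2\big]=s\,\E[U_3\,\cK\li Z],\qquad\E[U_2\,\cK\li Z]=0 .
\]
As $U_0=\li Z-\cK\li Z$, it follows that $\E B_s(U)=-\E[\li Z\,\li{vZ}]$. By item 3 of Lemma \ref{modes}, this means $\E\,\Xi^s=\Gamma_\eps(s)$. Step 1 then gives $|\Gamma_\eps|+|\Gamma_\eps'|\lesssim1$.

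By Wick's formula, the covariance of $\Xi^s(t,\cdot)$ is bounded by $C\eps^{-2}$ times the sum of the squared covariances of the components of $U$. By Parseval's identity, for $b=\eps^{3/4}$,
\[
\mathrm{Var}(J_b\Xi^s)\le\frac C{b\,\eps^2}\sum_k\omega_k^2\le C\Lambda\eps^{1/4}.
\]
In the second Wiener chaos, the $L^p$ norm is at most $p$ times the $L^2$ norm. Hence $[J_b\Xi^s-\Gamma_\eps(s)]\lesssim\eps^{1/8}$.

\emph{Step 4: Uniform bounds.} Each field $X$ in \eqref{good} depends on a parameter $\varpi$ in a fixed bounded set of dimension at most six. We claim that
\[
\|X(\varpi)-X(\varpi')\|_{L^p(\Omega)}\le\eps^{-C}|\varpi-\varpi'|^{1/2}.
\]
For increments in $x$, $v$ and $s$, differentiate the series defining $Z^s$ and $Y^s$ and repeat Steps 1 and 2. Each derivative costs at most a fixed power of $\eps^{-1}$, because $\ell\ge\eps^2$. For increments in time, use in addition the equations \eqref{ZY}.

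Take a grid of mesh $\eps^{C'}$, with $C'$ large. By Kolmogorov's continuity theorem, the maximal oscillation of $X$ over the cells has $L^p$ norm at most $\eps$. The grid has at most $C\eps^{-6C'}$ points, and $\eps^{-1/p}=e$. Hence
\[
\big\|\sup|X|\big\|_{L^p(\Omega)}\le C[X]+\eps .
\]
Markov's inequality now gives \eqref{good} with probability tending to one, at the cost of one more factor $\Lambda$.\hfill$\square$

\end{document}
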